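\documentclass[prb,aps,amsmath,amssymb,reprint]{revtex4-1}
\newcommand{\dG}{d\Gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Convergence of the particle-hole expansion for quasi-two-dimensional Fermi polarons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the particle-hole expansion for a mobile impurity in a two-dimensional or quasi-two-dimensional Fermi sea converges at every interaction strength and mass ratio. The rates are independent of the volume, the ultraviolet cutoff, and the confinement frequency. With at most $n$ hole lines, the error of the propagator at fixed imaginary time is $O(e^{-cn^{4/3}})$, and that of a broadened spectral function is exponentially small. In the thermodynamic limit, both the polaron and the molecule variational energies lie within $O(n^{-2}\ln^2 n)$ of the exact ground-state energy. The proof includes stability of the two-dimensional Fermi polaron for every impurity mass, previously known only above 1.225 fermion masses.
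\end{abstract}

\maketitle

\section{Introduction}

A mobile impurity in an ideal Fermi gas is dressed by particle-hole (ph) pairs, and at strong attraction it captures a fermion to form a molecule. Chevy described the dressed impurity with a single pair~\cite{chevy}, and diagrammatic Monte Carlo (diagMC) found this to be surprisingly accurate~\cite{ps}. Combescot and Giraud attributed the accuracy to destructive interference: if the dependence on the hole momenta is neglected, antisymmetry decouples the states with many holes~\cite{cg}.

In two dimensions (2D), the polaron-molecule transition was located variationally~\cite{parish,pl} and by diagMC~\cite{vlietinck,kp}. For a quasi-2D gas with equal masses, Kroiss and Pollet obtained $\ln(k_Fa)=-1.1\pm0.2$ and found the 3-ph contribution to vanish within their error bars~\cite{kp}. They proposed the number of hole lines as the expansion parameter, also at finite momentum. Later work exhibited an exponential divergence of the three-dimensional series in the number of $T$ matrices~\cite{vhwr} and formulated the ph hierarchy to all orders~\cite{hu}. A recent matrix-product-state calculation places the 2D transition near $\ln(k_Fa)=-0.95$~\cite{yang}. None of these studies bounds the sum of the omitted ph orders, and the bracketing of the transition in Ref.~\onlinecite{pl} takes convergence as a hypothesis. The difficulty is that a large system has arbitrarily many pairs of arbitrarily low energy.

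The available rigorous results do not settle the question. Griesemer and Linden bounded the 2D energy from below, uniformly in the number $N$ of fermions, when the impurity mass $M$ and fermion mass $m$ satisfy $M>1.225\,m$. They posed the remaining masses as an open problem~\cite{gl}. Under the same condition, Mitrouskas proved that the 1-ph energy becomes exact at weak coupling~\cite{mitrouskas}. For $M=m$, Goto recently obtained the lower bound $-E_B\sqrt N$, with $E_B$ the two-body binding energy~\cite{goto}. Strong truncation theorems exist for static impurities~\cite{bg,arunachalam,jiang}. They require the Hamiltonian to be quadratic outside a few modes, which fails when the impurity recoils.

Here we bound the sum of all omitted orders, at any coupling and any mass ratio. To our knowledge, these are the first error bounds for the mobile Fermi polaron that tend to zero with the ph order uniformly in the volume.

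Section~\ref{sec:model} defines the model and states a stability inequality. Section~\ref{sec:exp} treats propagators, with the results in Eqs.~(\ref{main1}) and (\ref{main2}). Section~\ref{sec:trans} proves the energy bound, Eq.~(\ref{main3}), and applies it to the transition. The stability inequality is proved in Sec.~\ref{sec:valid}, independently of the two preceding sections. Section~\ref{sec:concl} describes what remains open.

\section{Model}
\label{sec:model}

We set $\hbar=2m=k_F=1$, so that $E_F=1$, and write $\lambda=m/M\in(0,\infty)$ and $\eta=\ln(k_Fa)$. The system occupies a periodic square of side $L\ge2\pi$, and fermion momenta obey $|k|\le\Lambda$. The operator $a_k$ annihilates a particle ($|k|>1$) or a hole ($|k|\le1$) with momentum $k$ and energy $\xi_k=|k^2-1|$.

We represent the quasi-2D interaction by an auxiliary dimer, as in Ref.~\onlinecite{lp}. A fermionic operator $\sigma$, anticommuting with all $a_k$ and $a_k^\dagger$, converts the dimer into the bare impurity, and $n_d=\sigma^\dagger\sigma$. Let $R$ and $p$ be the position and momentum of whichever is present. Relative to the free Fermi sea, the Hamiltonian at chemical potential $E_F$ is
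\begin{align}
K&=\kappa p^2+(\nu-1)n_d+\sum_k\xi_ka_k^\dagger a_k
+\alpha(\sigma^\dagger\psi+\psi^\dagger\sigma),\nonumber\\
\psi&=\frac1L\sum_{|k|>1}e^{ik\cdot R}a_k
+\frac1L\sum_{|k|\le1}e^{-ik\cdot R}a_k^\dagger .
\label{K}
\end{align}
Here $\kappa=\lambda$ for $n_d=0$ and $\kappa=\lambda/(1+\lambda)$ for $n_d=1$. The detuning is
\begin{equation}
\nu=2\rho\alpha^2(\eta+\ln\Lambda),\qquad \rho=\frac1{4\pi(1+\lambda)} .
\label{nu}
\end{equation}
For $L,\Lambda\to\infty$, the vacuum $T$ matrix at collision energy $\epsilon$ satisfies
\begin{equation}
\Gamma_0^{-1}(\epsilon)=\frac{\epsilon}{\alpha^2}-\rho\ln\frac{-\epsilon a^2}{1+\lambda}.
\label{T}
\end{equation}
With $\lambda=1$ and $\alpha^2=8\pi\omega_z/\ln2$, this is exactly the $T$ matrix used in Ref.~\onlinecite{kp} for confinement frequency $\omega_z$. The strictly 2D model is the limit $\alpha\to\infty$.

Let $N_p$ and $N_h$ count particles and holes. The total momentum $P$ and the charge $Q=N_p+n_d-N_h$ are conserved. The polaron has $Q=0$ and the molecule has $Q=1$. Let $\Pi_n$ project onto $N_h\le n$. The $n$-ph approximation is $K_n=\Pi_nK\Pi_n$, acting on the range of $\Pi_n$. It generates all diagrams that have at most $n$ hole lines at any time.

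Throughout, $C$ and $c$ denote positive constants that may change from line to line. They depend only on $\lambda$ and $\eta$, and can be chosen uniformly for $\eta$ in a bounded interval. \emph{They never depend on $L$, $\Lambda$, $\alpha$, or $n$.} In Sec.~\ref{sec:valid} we find a constant $z$ of this kind such that
\begin{equation}
K+z\ \ge\ D:=\alpha^2n_d
\label{stab}
\end{equation}
whenever $\Lambda^2\ge z$, which we assume from now on. Equation~(\ref{stab}) also holds if $p$ is shifted by any constant real vector.

We write $a^\dagger(f)=\sum_kf_ka_k^\dagger$, $\dG(A)=\sum_{kk'}A_{kk'}a_k^\dagger a_{k'}$, and $\av{X}_\Phi=\av{\Phi,X\Phi}$. The Pauli principle enters through
\begin{equation}
\|a(f)\|=\|f\|,\qquad \|\dG(A)\|\le\|A\|_1 ,
\label{pauli}
\end{equation}
where $\|\cdot\|_1$ is the trace norm. In particular, if $F$ is $a(f_R)$ or $a^\dagger(f_R)$ with $\|f_R\|\le\zeta$ for all relevant $R$, then
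\begin{equation}
|\av{\Phi,\alpha\sigma^\dagger F\Phi'}|\le\zeta\,\av{D}_\Phi^{1/2}\|\Phi'\| .
\label{vertex}
\end{equation}
Finally, for $a=a(f)$ with $\|f\|=1$ and any operator $X$,
\begin{equation}
a^\dagger Xa+aXa^\dagger=X+a^\dagger[X,a]+a[X,a^\dagger].
\label{anti}
\end{equation}

\section{Expansion technique}
\label{sec:exp}

Our first result is that, for $\tau\ge0$ and $n\ge C(1+\tau)$,
\begin{equation}
\big\|\Pi_0(e^{-\tau K}-e^{-\tau K_n})\Pi_0\big\|
\le C\exp\!\Big[-\frac{c\,n^{4/3}}{(1+\tau)^{1/3}}\Big].
\label{main1}
\end{equation}
The range of $\Pi_0$ contains the bare impurity and every normalized undressed molecule or trimer, at every momentum. For all their propagators, the hole-line series therefore converges absolutely, and faster than any inverse power of $n!$.

The proof makes the observation of Ref.~\onlinecite{cg} quantitative. In the frame of the impurity, a vertex always creates a hole in the same orbital, which is constant in $k$. A further hole can be created only after the kinetic energy has moved the first one to a polynomial of higher degree in $k$. We use exponential weights in the manner of Combes and Thomas~\cite{ct}, and let the weight grow with this degree. Related Krylov bases underlie the static results of Refs.~\onlinecite{arunachalam,jiang}. The additional task here is to control the recoil, although $\av{p^2}$ diverges with $\Lambda$.

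\emph{The weight.} Fix $P$ and pass to the comoving frame~\cite{llp}, where $R=0$ and $p=P-\sum_kka_k^\dagger a_k$. All operators are now finite matrices. Holes are created by $W=\alpha\sigma^\dagger a^\dagger(g)$, where $g_k=1/L$ on the hole modes and $\|g\|\le C$.

Let $\mathcal P_j$ be the space of polynomials in $(k_x,k_y)$ of degree at most $j$, restricted to the hole momenta, and let $\mathcal P_{-1}=0$. The layers $\mathcal P_j\ominus\mathcal P_{j-1}$ decompose the one-hole space, and layer $j$ has dimension at most $j+1$. For an integer $\theta\ge1$, let $\varphi$ equal $\min(j,\theta)$ on layer $j$, and put $S=e^{\dG(\varphi)}$. Since $\|\theta-\varphi\|_1\le\sum_{j<\theta}(\theta-j)(j+1)\le\theta^3$, Eq.~(\ref{pauli}) gives
\begin{equation}
S\ge e^{\theta N_h-\theta^3}.
\label{S}
\end{equation}
On the other hand, $\varphi g=0$, so $S$ commutes with the interaction.

Let $A$ be multiplication by $k_x$, $k_y$, or $\xi_k=1-k^2$ on the hole modes. It is Hermitian, has norm at most 1, and maps $\mathcal P_j$ into $\mathcal P_{j+2}$. It therefore connects only layers with $|j-j'|\le2$. Consequently $e^\varphi Ae^{-\varphi}-A$ has norm at most $4(e^2-1)$ and vanishes outside $\mathcal P_{\theta+1}$, so its trace norm is at most $C\theta^2$. Call its second quantization $B_x$, $B_y$, or $B_\xi$, respectively. With the velocity $v=2\kappa p$,
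\begin{equation}
SKS^{-1}=K+B_\xi+\sum_{i=x,y}\big(\kappa B_i^2-\tfrac12\{v_i,B_i\}\big).
\label{conj}
\end{equation}
The terms $B_\xi$ and $\kappa B_i^2$ have norm at most $C\theta^4$.

\emph{The recoil.} Put $X=K+z$. Shifting $p_i$ by $\pm s$ in Eq.~(\ref{stab}) shows that
\begin{equation}
\pm v_i\le X/s+\lambda s\qquad(s>0).
\label{vel}
\end{equation}
Fix a normalized $\Phi$. Consider all vectors $a(f)\Phi$ and $a^\dagger(f)\Phi$, with $f$ a hole orbital and $\|f\|\le1$, and let $\mu$ be the maximum of $\av{X}$ over them. By Eq.~(\ref{vel}), a matrix element of $v_i$ between two such vectors has modulus at most $\mu/s+\lambda s$.

To bound $\mu$, we use Eq.~(\ref{anti}) together with
\begin{align*}
[X,a^\dagger(f)]&=-v\cdot a^\dagger(kf)-\kappa a^\dagger(k^2f)\\
&\quad+a^\dagger(\xi f)-\alpha\av{g,f}\sigma,\\
[v_i,a^\dagger(f)]&=-2\kappa a^\dagger(k_if),
\end{align*}
and their adjoints. Both terms on the left of Eq.~(\ref{anti}) are nonnegative, and the right side contains four velocity matrix elements. Hence
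\[
\mu\le\av{X}_\Phi+4(\mu/s+\lambda s)+C+C\av{D}_\Phi^{1/2}.
\]
Taking $s=8$ and using $D\le X$, we find $\mu\le C(1+\av{X}_\Phi)$.

A singular value decomposition gives $B_i=\sum_jb_ja^\dagger(f_j)a(f_j')$, with unit vectors $f_j,f_j'$ and $\sum_j|b_j|\le C\theta^2$. Moving $v_i$ between the two fermion operators produces a bounded commutator. For every $s>0$, therefore,
\[
|\av{\{v_i,B_i\}}_\Phi|\le C\theta^2\big[(1+\av{X}_\Phi)/s+s+1\big].
\]
With $s=2C\theta^2$, Eq.~(\ref{conj}) yields
\begin{equation}
\mathrm{Re}\,(SKS^{-1})\ge\tfrac12X-C\theta^4\ge\tfrac12D-C\theta^4,
\label{range}
\end{equation}
where Re denotes the Hermitian part.

\emph{The truncation error.} Let $\Omega$ and $\Omega'$ be normalized states without holes, and let $\Phi_t=Se^{-tK}\Omega'$. Then $\Phi_0=\Omega'$, and Eq.~(\ref{range}) gives
$\partial_t\|\Phi_t\|^2\le-\av{D}_{\Phi_t}+C\theta^4\|\Phi_t\|^2$.
Thus $\int_0^\tau\av{D}_{\Phi_t}dt\le e^{C\theta^4\tau}$. Duhamel's formula reads
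\begin{multline*}
\av{\Omega',(e^{-\tau K_n}-e^{-\tau K})\Omega}\\
=\int_0^\tau\!dt\,\av{(1-\Pi_n)e^{-tK}\Omega',\,We^{-(\tau-t)K_n}\Omega}.
\end{multline*}
By Eqs.~(\ref{vertex}) and (\ref{S}) and $K_n\ge-z$, its modulus is at most
\[
Ce^{z\tau+\theta^3-\theta n}\!\int_0^\tau\!\av{D}_{\Phi_t}^{1/2}dt
\le Ce^{C_1(1+\tau)\theta^4-\theta n}.
\]
Choosing $\theta$ as the integer part of $[n/(2C_1(1+\tau))]^{1/3}$ proves Eq.~(\ref{main1}).

\emph{Spectral functions.} Let the complex frequency $\omega$ lie at distance $d>0$ from $[E,\infty)$, where $E$ is the lowest eigenvalue of $K$. With $h=1+|\omega+z+1|/d$,
\begin{equation}
\Big\|\Pi_0\Big(\frac1{K-\omega}-\frac1{K_n-\omega}\Big)\Pi_0\Big\|
\le\frac{Ch}{d}\,e^{-cn/h}.
\label{main2}
\end{equation}
Any spectral function with fixed Lorentzian broadening thus converges exponentially, including those of moving and repulsive polarons.

To prove this, put $T=K+z+1\ge1+D$. Then $\|T^{1/2}(K-\bar\omega)^{-1}T^{1/2}\|\le h$ and $\|T^{-1/2}W\|\le C$. Conjugation by $e^{sN_h}$ adds $(e^s-1)W+(e^{-s}-1)W^\dagger$ to $K$. For $s=c/h$ with small $c$, a Neumann series gives $\|T^{1/2}e^{sN_h}(K-\bar\omega)^{-1}\Omega'\|\le2h$. Up to a sign, the difference of the resolvents on $\Omega$ is $(K-\omega)^{-1}(1-\Pi_n)W(K_n-\omega)^{-1}\Omega$. Equation~(\ref{vertex}) now gives Eq.~(\ref{main2}).

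\section{Polaron-molecule transition}
\label{sec:trans}

Let $E_n^Q(P)$ be the lowest eigenvalue of $K_n$ at charge $Q$ and total momentum $P$. The usual polaron and molecule variational energies are $E_n^0(0)$ and $E_n^1(0)$. The exact energy $E$ is minimized over all $Q$ and $P$, and $-z\le E\le0$. We prove that
\begin{equation}
0\le E_n^Q(P)-E\le\epsilon_n:=C\,\frac{\ln^2n}{n^2}
\label{main3}
\end{equation}
for $n\ge2$, $L\ge Cn^5$, $Q\in\{0,1\}$, and every lattice momentum with $|P|\le1$. The exact energy of each such sector lies between $E$ and $E_n^Q(P)$, so it is approximated with the same accuracy.

This does not follow from Eq.~(\ref{main1}), which deteriorates as $\tau\to\infty$. We construct a trial state instead. An impurity confined to a disk of radius $\ell$ pays an energy $O(\ell^{-2})$ but couples to only $O(\ell)$ partial waves at the Fermi surface. The Pauli principle then allows $O(\ell)$ excitations per octave of energy. Counting by octaves is familiar from static impurities~\cite{bg}, and the confinement makes it available here.

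The lower bound in Eq.~(\ref{main3}) is the variational principle. For the upper bound we may take $n$ large, because the bare impurity, with one added particle if $Q=1$, gives $E_n^Q(P)\le C$.

\emph{Confinement.} Define
\[
\cN=N_p+N_h+n_d=2N_h+Q .
\]
For $2\le\ell<L/2$ and $0\le\delta\le\frac12$, let $e(\delta)$ be the lowest eigenvalue of $K^\delta=K+\delta\cN$ on states that vanish for $|R|\ge\ell$. Let $\Psi$ be a normalized ground state. The bare impurity has $\cN=0$, so $e(\delta)\le C$. Equation~(\ref{stab}) then gives $\av{D}_\Psi\le C$.

Take a real $\chi$ supported in the disk, with $\int\chi^2=1$ and $\int|\nabla\chi|^2\le C\ell^{-2}$. Multiply a ground state of $K$ by $\chi(R-y)$. Integrated over $y$, the squared norm of the result is 1, and the expectation of $K-E$ is at most $\lambda\int|\nabla\chi|^2$. Selecting a suitable $y$ and translating it to the origin, we obtain
\begin{equation}
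e(0)\le E+C\ell^{-2}.
\label{conf}
\end{equation}

\emph{Number of excitations.} Let $\delta>0$, $\tilde\xi=\xi+\delta$, and $g_R(k)=e^{-ik\cdot R}/L$. We work in the laboratory frame, where $a(f)$ commutes with $p$ and preserves the confinement. For a particle orbital or a hole orbital $f$,
\begin{align}
0&\le\av{a(f)\Psi,[K^\delta-e(\delta)]a(f)\Psi}\nonumber\\
&=\av{a(f)\Psi,[-a(\tilde\xi f)+\alpha\av{f,g_R}\sigma^\#]\Psi},
\label{remove}
\end{align}
where $\sigma^\#=-\sigma$ for particles and $\sigma^\#=\sigma^\dagger$ for holes. For a single particle mode, the Cauchy-Schwarz inequality gives $\av{a_k^\dagger a_k}_\Psi\le C/(L\xi_k)^2$. Hence
\begin{equation}
\sum_{k^2\ge2}|k|\av{a_k^\dagger a_k}_\Psi\le C.
\label{uv}
\end{equation}

Divide the modes with $k^2<2$ into shells. A shell consists of the particle modes, or of the hole modes, with $\varepsilon\le\tilde\xi_k<2\varepsilon$, where $\varepsilon$ is a power of 2. At most $C\ln(1/\delta)$ shells are nonempty. Within one shell, let $U$ be an orthogonal projector of rank $r$, and let $\zeta=\sup_{|R|\le\ell}\|(1-U)g_R\|$. Sum Eq.~(\ref{remove}) over an orthonormal basis of the range of $1-U$. Equation~(\ref{vertex}) gives
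$\mathrm{Re}\av{\dG((1-U)\tilde\xi)}_\Psi\le C\zeta$,
while Eq.~(\ref{pauli}) gives $\|\dG(U\tilde\xi)\|\le2\varepsilon r$. Adding the two,
\begin{equation}
\av{N_{\rm shell}}_\Psi\le2r+C\zeta/\varepsilon .
\label{shell}
\end{equation}

Let $\hat k$ be the unit vector along $k$ (arbitrary for $k=0$), with polar angle $\phi_k$. Choose $U$ to project onto the span of the functions $e^{ij\phi_k}$ with $|j|\le J=\lceil e^2\ell+\ln(1/\delta)\rceil$. Its range contains the Taylor polynomial of degree $J$ of $e^{-i\hat k\cdot R}$. The Taylor remainder is at most $\ell^{J+1}/(J+1)!\le e^{-J}\le\delta<2\varepsilon$. Moreover, $|k-\hat k|\le\xi_k<2\varepsilon$, so replacing $k$ by $\hat k$ changes $e^{-ik\cdot R}$ by at most $2\varepsilon\ell$. A shell has at most $CL^2$ modes, and therefore $\zeta\le C\varepsilon\ell$. Equations~(\ref{uv}) and (\ref{shell}) imply
\begin{equation}
\av{\cN}_\Psi\le C\,[\ell+\ln(1/\delta)]\ln(1/\delta).
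\label{count}
\end{equation}

The function $e(\delta)$ is concave and continuous, with derivative $\av{\cN}_\Psi$ almost everywhere. We integrate Eq.~(\ref{count}) from 0 to $\delta=\ell^{-4}$ and use Eq.~(\ref{conf}). The ground state at this $\delta$ satisfies
\[
\av{K-E}_\Psi\le C\ell^{-2},\qquad \av{\cN}_\Psi\le C\ell\ln\ell .
\]
Set $\ell=cn/\ln n$, with $c$ so small that $\av{\cN}_\Psi\le n/4$.

\emph{Truncation.} We localize in the excitation number, a standard device~\cite{ls}. Let $u(x)$ rise linearly from 0 at $x=n/2$ to $\pi/2$ at $x=n$, and be constant outside this interval. Put $\chi_1=\cos u(\cN)$ and $\chi_2=\sin u(\cN)$. Only the hole vertex $W$ and its adjoint change $\cN$, so
\begin{multline*}
\textstyle\sum_{i}\chi_i(K-E)\chi_i=K-E\\
+\big\{[\cos(u(\cN)-u(\cN-2))-1]\,W+{\rm H.c.}\big\}.
\end{multline*}
By Eq.~(\ref{vertex}), the last term has expectation at most $C/n^2$ in $\Psi$. Both terms on the left are nonnegative, and Markov's inequality gives $\|\chi_1\Psi\|^2\ge\frac12$. After normalization, $\chi_1\Psi$ thus has $\cN\le n$ and, by Eq.~(\ref{uv}),
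\begin{equation}
\av{K-E}\le C\frac{\ln^2n}{n^2},\qquad \sum_k|k|\av{a_k^\dagger a_k}\le Cn .
\label{trial}
\end{equation}
Decompose this state by charge and total momentum. By Markov's inequality again, some normalized component $\Phi$, with quantum numbers $Q'$ and $P'$, obeys Eq.~(\ref{trial}) with tripled constants. Since $\cN\le n$, we have $|Q'|\le n$. Equation~(\ref{vel}) gives $|\av{v}_\Phi|\le C$. Together with $v=2\kappa(P'-\sum_kka_k^\dagger a_k)$ and Eq.~(\ref{trial}), this implies $|P'|\le Cn$.

\emph{Charge and momentum.} We reach the prescribed $Q$ and $P$ by adding soft excitations, meaning modes with $\xi_k\le n^{-3}$. Suppose a normalized state has $\av{K-E}=x$, and that the soft mode $k$ has occupation at most $2n^{-3}$. Use Eq.~(\ref{anti}) with $X=K-E$ and the commutator from Eq.~(\ref{remove}) at $\delta=0$. Applying $a_k^\dagger$ and normalizing then changes $x$ to
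\begin{equation}
x'\le\frac{x+n^{-3}+2\sqrt{x+z}/L}{1-2n^{-3}}\le x+\frac{C(1+x)}{n^3}.
\label{add}
\end{equation}

First add $|Q-Q'|\le n+1$ soft particles or holes to correct the charge. The missing momentum is then a lattice vector of length at most $Cn$. It is a sum of at most $Cn$ lattice vectors $q$ with $\frac12\le|q|\le\frac32$, as one sees by rounding the vertices of a path with unit steps. For each $q$, add a soft particle $k$ and a soft hole $q-k$.

Modes with small enough occupation are always available. The unit circles centered at 0 and $q$ cross at an angle bounded away from 0 and $\pi$, so the admissible $k$ include a disk of radius $cn^{-3}$. The same is true when a single excitation is added. Each step therefore offers at least $cL^2n^{-6}$ disjoint choices, while the state never contains more than $Cn$ excitations. For $L\ge Cn^5$ with $C$ large, some choice has total occupation at most $n^{-3}$. Adding the particle of a pair at most doubles the occupation of its hole mode, so Eq.~(\ref{add}) applies to every addition.

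After at most $Cn$ additions, the state has charge $Q$, momentum $P$, at most $C_2n$ holes, and $\av{K-E}\le Cn^{-2}\ln^2n$. Replacing $n$ by the integer part of $n/C_2$ proves Eq.~(\ref{main3}).

\emph{The transition point.} By Eq.~(\ref{main3}), the polaron and molecule energies approach the same value on both sides of the transition, when $L\to\infty$ is taken before $n\to\infty$. This agrees with the picture in which the upper branch decays by emitting soft excitations~\cite{ps,bm,cui}. What survives of their crossing is a kink of the lower envelope $\mathcal E_n(\eta)=\min[E_n^0(0),E_n^1(0)]$.

Since $K$ is affine in $\eta$, both $E$ and $\mathcal E_n$ are concave. Concavity and Eq.~(\ref{main3}) persist in any subsequential limit $L\to\infty$. For a concave $f$, the quantity $[2f(\eta_0)-f(\eta_0+s)-f(\eta_0-s)]/s$ is at least the slope jump at $\eta_0$ and at most the total slope drop over $[\eta_0-s,\eta_0+s]$. Its values for $E$ and $\mathcal E_n$ differ by at most $2\epsilon_n/s$. Hence, if either function has a slope jump $\Delta$ at $\eta_0$, the slope of the other drops by at least $\Delta/2$ within
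\begin{equation}
|\eta-\eta_0|\le4\epsilon_n/\Delta,
\label{window}
\end{equation}
provided this window lies in the interval for which $C$ was chosen. A first-order transition of the exact model must therefore appear in the $n$-ph calculation within $O(n^{-2}\ln^2n)$ of its true position. Conversely, if the $n$-ph crossings accumulate at $\eta_c$ with slope jumps bounded away from zero, the exact energy has a kink at $\eta_c$.

\section{Validity of the quasi-two-dimensional approach}
\label{sec:valid}

All uniformity in $\omega_z$, $\Lambda$, and $L$ rests on Eq.~(\ref{stab}), which we now prove. The reduction to the dimer sector and the separation of low momenta follow Refs.~\onlinecite{dr,gl,gl2}. The new step is the estimate of the exchange term. In Ref.~\onlinecite{gl} it is bounded by a logarithm, which competes with the logarithm of the direct term and leads to the mass condition. We show that it grows at most as the square root of a logarithm.

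Call a mode fast if $k^2\ge2$. Let $\psi_f$ be the fast part of $\psi$, and let $H=\sum\xi_ka_k^\dagger a_k$. In this section, sums over $k$ and $k'$ run over fast modes only. Since $\|\psi-\psi_f\|\le C$, the coupling to the other modes is at least $-D-C$. We drop their kinetic energy and all kinetic energy in the dimer sector. For a state $\Phi$, put $u=(1-n_d)\Phi$ and $w=\alpha\sigma\Phi$, so that $\|w\|^2=\av{D}_\Phi$. For $2\le z_0\le\Lambda^2$,
\begin{align}
\av{K+z_0+C}_\Phi
&\ge\av{\lambda p^2+H+z_0}_u+2\,\mathrm{Re}\av{w,\psi_fu}\nonumber\\
&\quad+(\nu/\alpha^2-1)\|w\|^2\nonumber\\
&\ge\Big\langle\frac\nu{\alpha^2}-1-\int_0^\infty\!dt\,e^{-tz_0}M_t\Big\rangle_w ,
\label{schur}
\end{align}
where $M_t=\psi_fe^{-t(\lambda p^2+H)}\psi_f^\dagger$. The second step completes the square in $u$.

Let $w_p$ be the component of $w$ with dimer momentum $p$. Define $\gamma_k=e^{-t\xi_k}$ and $F_q(k)=e^{-tH/2}a_kw_{q-k}$. Normal ordering gives $\av{M_t}_w=\av{d_t(p)e^{-tH}}_w-I_t$, with
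\begin{align*}
d_t(p)&=L^{-2}\sum_k\gamma_ke^{-t\lambda(p-k)^2},\\
I_t&=L^{-2}\!\sum_{q,k,k'}\gamma_k\gamma_{k'}e^{-t\lambda(q-k-k')^2}\av{F_q(k'),F_q(k)}.
\end{align*}
We estimate both terms through the operator $Y=\min(H+z_0,\Lambda^2)\ge z_0$.

\emph{Direct term.} For $t\le\Lambda^{-2}$ we use $d_t\le C\Lambda^2$. For larger $t$ we complete the square in $k$ and bound each one-dimensional Gaussian sum by its integral plus its largest term. This gives $d_t\le e^t(\sqrt{\rho/t}+1/L)^2$. Therefore
\begin{equation}
\int_0^\infty dt\,d_t(p)\,e^{-t(H+z_0)}\le\rho\ln(\Lambda^2/Y)+C .
\label{direct}
\end{equation}

\emph{Exchange term.} If the Gaussian in $I_t$ is replaced by $e^{-t\lambda q^2}$, the sum becomes
\[
L^{-2}\sum_qe^{-t\lambda q^2}\Big\|\sum_k\gamma_kF_q(k)\Big\|^2\ge0 .
\]
Since $e^{-x^2}$ has Lipschitz constant less than 1, the replacement changes the Gaussian by at most $\sqrt{\lambda t}\,(|k|+|k'|)$. We apply the Cauchy-Schwarz inequality to the sums over $k$ and $k'$, and use
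$\sum_{q,k}\xi_k\gamma_k\|F_q(k)\|^2=\av{He^{-tH}}_w$. The result is
\[
-I_t\le\frac{2\sqrt{\lambda t}}{L^2}
\Big[\sum_k\frac{\gamma_kk^2}{\xi_k}\sum_{k'}\frac{\gamma_{k'}}{\xi_{k'}}\Big]^{1/2}\av{He^{-tH}}_w .
\]
Fast modes have $\xi_k\ge1$ and $k^2\le2\xi_k$, and at most $CL^2x$ of them have $\xi_k\le x$. The first sum is thus at most $CL^2/t$, and the second is at most $CL^2\ln[2+\min(1/t,\Lambda^2)]$. On an eigenspace with $H>0$, substitute $s=tH$ and use $2+\min(H/s,\Lambda^2)\le Y(2+1/s)$. Then
\begin{align}
-\int_0^\infty\!dt\,e^{-tz_0}I_t
&\le C\Big\langle\int_0^\infty\!ds\,e^{-s}\sqrt{\ln[Y(2+1/s)]}\Big\rangle_w\nonumber\\
&\le C\av{\sqrt{\ln Y}}_w .
\label{exch}
\end{align}

When Eqs.~(\ref{nu}), (\ref{direct}), and (\ref{exch}) are inserted into Eq.~(\ref{schur}), the term $\ln\Lambda$ cancels:
\[
\av{K+z_0+C}_\Phi\ge\av{2\rho\eta+\rho\ln Y-C\sqrt{\ln Y}-C}_w .
\]
The constants here depend only on $\lambda$. Because $Y\ge z_0$, the right side is at least $\|w\|^2$ once $z_0=z_0(\lambda,\eta)$ is large enough. This proves Eq.~(\ref{stab}) with $z=z_0+C$. The estimates hold for all real $p$ and $q$, so a constant shift of $p$ does not affect them.

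\emph{The strictly 2D limit.} At fixed $L$, $P$, and $\Lambda>1/a$, the limit $\alpha\to\infty$ eliminates the dimer from a finite matrix. It leaves the contact interaction $-g_\Lambda\psi^\dagger\psi$, with $g_\Lambda^{-1}=2\rho\ln(\Lambda a)$. Since no constant depends on $\alpha$, Eqs.~(\ref{main1}), (\ref{main2}), and (\ref{main3}) survive this limit. The truncated interaction becomes $-g_\Lambda\Pi_n\psi^\dagger\Pi_n\psi\Pi_n$. It differs from the usual $-g_\Lambda\Pi_n\psi^\dagger\psi\Pi_n$ by an operator of norm at most $Cg_\Lambda$, which vanishes as $\Lambda\to\infty$.

The proof of Eq.~(\ref{stab}) does not need a Fermi sea. It applies equally in the infinite plane at zero density, with $\xi_k=k^2$, no holes, and integrals in place of sums. Minimizing over $u$ and letting $\alpha\to\infty$ then gives
\[
g_\Lambda^{-1}-\psi\,(\lambda p^2+\dG(k^2)+z)^{-1}\psi^\dagger\ge0
\]
for every fermion number. Up to a positive factor, the limit $\Lambda\to\infty$ of this operator at zero total momentum is $\phi(-z)$ of Ref.~\onlinecite{gl}. It is shown there that $\phi(-z)\ge0$ implies $H_N\ge-z$ for the point-interaction Hamiltonian $H_N$ of $N$ fermions and one impurity. The lower bound sought in that paper therefore holds for every $M>0$.

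\section{Conclusion}
\label{sec:concl}

The convergence in the number of hole lines, which Ref.~\onlinecite{kp} inferred from the first three orders at equal masses, holds to all orders for every coupling, mass ratio, and confinement frequency of the model defined by Eq.~(\ref{T}). It is faster than factorial for imaginary-time propagators and exponential for broadened spectra. For the ground-state energy it is at least as fast as $n^{-2}\ln^2n$. No assumption is made about whether the ground state is a polaron, a molecule, or a larger cluster.

We have not evaluated the constants, so the bounds do not certify the accuracy of the 2-ph energy or add digits to the transition point. They show that the expansion must detect a first-order transition, but not that one exists. We also expect that the energy converges faster than Eq.~(\ref{main3}) guarantees, since our count allows every partial wave reached by the confined impurity to scatter strongly.

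\end{document}
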